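# Sharp Bounds on the Positivity of a Density Matrix from Its First $k$ Casimir Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N\times N$ Hermitian matrix of unit trace is a density matrix exactly when $N-1$ inequalities among its Casimir invariants hold. We determine how much of this criterion survives when only invariants of degree at most $k<N$ are known. With $D=\min(N-k,k^3)$, the most negative eigenvalue that escapes every test built on these invariants has magnitude $(\frac12+o(1))\ln^2D/k^3$ as $D\to\infty$. For all $k$ and $N$, the largest undetected negative part is found up to absolute constants in the operator, Hilbert–Schmidt and trace norms. For $N\ge2k$ the explicit Hankel inequalities attain the same orders, and lose exactly a factor of two in the leading constant. As examples, we find how many invariants are needed to locate the boundary of the state space and to detect a given amount of entanglement.

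## I. Introduction

A Hermitian matrix of unit trace describes a quantum state only if it is also positive semidefinite. Hermiticity and normalization are built into the coherence vector representation. Positivity is the nonlinear condition, and it is the one on which entanglement detection by partial transposition rests [3]. Byrd and Khaneja [1], and independently Kimura [2], showed that it is equivalent to $S_2,\dots,S_N\ge0$, where $S_j$ is the $j$th elementary symmetric function of the eigenvalues. These inequalities involve the Casimir invariants of every degree up to $N$.

Since $N$ grows exponentially with the number of particles, usually only the invariants up to some degree $k\ll N$ are accessible. Stopping the list at $S_k$ leaves room for an eigenvalue of about $-1/k$ [4]. Tests of this truncated kind have been developed for the partial transpose [5,6]. In particular, Yu, Imai and Gühne [7] introduced a family of Hankel inequalities, as well as the optimal test, which asks whether any nonnegative spectrum has the given moments. Recent work treats the termination of the Hankel hierarchy [8], its behavior on random states [9], and moment bounds on the logarithmic negativity [10]. Related tests exist for trace-class operators [11].

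Here we determine the worst-case accuracy of both tests of [7]. The result extends the criterion of [1,2] to every truncation order and is sharp in both $k$ and $N$.

Two earlier estimates are closest. De las Cuevas, Fritz and Netzer [12] bound the distance to the positive cone from $k$ normalized moments of a matrix of norm at most one, with a general guarantee of order $1/k$. Needell, Swartworth and Woodruff [13] test positivity by Krylov iteration, with a polynomial that vanishes at the large eigenvalues and is of Chebyshev type on the rest. For matrices of bounded trace norm, their polynomial already gives an error $O(\ln^2k/k^3)$ for the Hankel test. The exponent three in that upper bound, and the removal of large eigenvalues, are therefore not new.

To our knowledge the following are new: the matching lower bounds against all tests, the sharp constants, the dependence on $N-k$, and the rates in the other two norms. We also need no assumption on the trace norm. The lower bounds use actual matrices of the given size whose moments agree exactly. The factor of two between the tests arises because multiplicities are integers. An effect of this kind was found for two realignment moments in [14].

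The paper has three parts. The first defines the tests and states two polynomial estimates. The second gives the theorems and their proofs. The third applies them to the geometry of the state space and to entanglement. Technical proofs are collected in the appendices.

## II. Coherence Vector/Truncated Invariants

In this section we define the regions cut out by the invariants of low degree. Throughout, $C$ and $c$ denote positive absolute constants, $f\asymp g$ means $cg\le f\le Cg$, and polynomials are real.

### A. Tests of Order $k$

In the normalization of [1], every Hermitian matrix of unit trace has the form
$$A=\frac1N\Big(\mathbb 1+\sqrt{\tfrac{N(N-1)}2}\;\vec n\cdot\vec\lambda\Big).$$
Let $x_1\ge\dots\ge x_N$ be its eigenvalues and $p_j=\operatorname{Tr}A^j$. Every unitarily invariant polynomial in $\vec n$ of degree at most $k$ is a polynomial in $p_2,\dots,p_k$. Knowing these traces is equivalent to knowing $S_2,\dots,S_k$, or the Casimir invariants up to degree $k$.

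A *test of order $k$* is any condition on $N,p_2,\dots,p_k$ that all density matrices satisfy. The matrices that pass every such test form the set
$$\mathcal B_k=\{A:\ \text{some }N\times N\text{ density matrix }\rho\text{ has }\operatorname{Tr}\rho^j=p_j\text{ for all }j\le k\}.$$
Write $A=A_+-A_-$ for the decomposition into positive and negative parts. We measure the error of the best test by
$$\Delta_\alpha(k,N)=\max_{A\in\mathcal B_k}\|A_-\|_\alpha,\qquad \alpha=1,2,\infty,$$
where the Schatten norms are unnormalized. The criterion of [1,2] gives $\Delta_\alpha=0$ for $k\ge N$.

### B. The Hankel Inequalities

For $k=2\ell+1\ge3$, the Hankel test [7] requires the matrix $(p_{i+j+1})_{i,j=0}^{\ell}$ to be positive semidefinite. Equivalently,
$$\sum_i x_iR(x_i)^2\ge0\qquad\text{whenever }\deg R\le\ell. \tag{1}$$
Applying the criterion of [1,2] to the Hankel matrix turns this into $\ell+1$ explicit polynomial inequalities in $\vec n$. Let $\Delta^H_\alpha(k,N)$ be the largest $\|A_-\|_\alpha$ among unit-trace matrices satisfying (1). Clearly $\Delta_\alpha\le\Delta_\alpha^H$.

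### C. Two Auxiliary Polynomials

Both lemmas are proved in Appendix A.

**Lemma 1.** *For each integer $m\ge1$ there is a polynomial $g$ of degree $8m$ with $g(0)=1$ and*
$$0\le g(t)\le(1+m^2t)^{-2}\quad(0\le t\le1),\qquad g(-t)\ge1+m^2t\quad(t\ge0).$$

Suppose that a finite set $Z\subset(0,\infty)$ has at most $m$ points above $1/m$. Put
$$s(t)=g(mt)\prod_{z\in Z,\ z>1/m}(1-t/z).$$
Then $\deg s\le9m$, $s(0)=1$, and $s$ vanishes at the points of $Z$ above $1/m$. Moreover,
$$|s(t)|\le(1+m^3t)^{-2}\quad(t\in Z),\qquad s(-t)\ge1+m^3t\quad(t\ge0). \tag{2}$$

**Lemma 2.** *Let $n\ge1$, and let $\sigma$ be a finitely supported positive measure on $(0,\infty)$ of total mass $|\sigma|$. Suppose that any $n+1$ distinct points of its support have sum at most $\kappa$. Let $\delta>0$ and $\tau=\sqrt{8n^3\delta/\kappa}$. Then there is a polynomial $r$ of degree at most $n$ with $r\ge1$ on $(-\infty,-\delta]$ and*
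$$\int\min(1,t/\delta)\,r(t)^2\,d\sigma(t)\le2e^{-\tau+\tau^2/(4n)}\,|\sigma|.$$

## III. Trace Invariants/Approximate Positivity

In this section we state the two theorems, prove their upper bounds, and construct matrices that attain them.

### A. Positivity

Set $D=\min(N-k,\,k^3)$.

**Theorem 1.** *For all $N>k\ge2$,*
$$\Delta_\infty\asymp\frac{\ln^2(1+D)}{k^3},\qquad \Delta_2\asymp\frac{\sqrt D}{k^3},\qquad \Delta_1\asymp\frac{\sqrt{D(N-k)}}{k^3}. \tag{3}$$
*Moreover, as $D\to\infty$, uniformly in $k$ and $N$,*
$$\Delta_\infty=\Big(\frac12+o(1)\Big)\frac{\ln^2D}{k^3}. \tag{4}$$

**Theorem 2.** *For odd $k\ge3$ and $N\ge2k$, the three estimates (3) also hold for $\Delta^H_\alpha$. As $k\to\infty$, uniformly in $N\ge2k$,*
$$\Delta^H_\infty=(1+o(1))\frac{\ln^2D}{k^3}. \tag{5}$$

In particular, the worst errors over all dimensions are asymptotic to $\frac92\ln^2k/k^3$ and $9\ln^2k/k^3$, respectively.

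In the proofs of (4) and (5) we fix $0<\eta<1/100$, let $D\to\infty$, and finally let $\eta\to0$. Note that $D\to\infty$ forces $k\to\infty$, and that $\ln D\le3\ln k$.

### B. Upper Bounds for the Optimal Test

Let $A\in\mathcal B_k$ have a negative eigenvalue, and let $y_i$ be the eigenvalues of a matching density matrix $\rho$. Define the integer-valued step function
$$h(t)=\#\{i:y_i>t\}-\#\{i:x_i>t\}.$$
Equality of the traces means that
$$\int h(t)q(t)\,dt=0\qquad(\deg q<k). \tag{6}$$
For $t<0$ we have $h(t)=\#\{i:x_i\le t\}\ge0$. Since $h_+(t)\le\#\{i:y_i>t\}$, we also have $\int_0^\infty h_+\le1$.

By (6), $h$ changes sign at least $k$ times. Its total variation is therefore at least $2(\max|h|+k)$. It is also at most $2N$, so $|h|\le N-k$. In particular, $A$ has at most $N-k$ negative eigenvalues. For $1\le m\le k$ and $\phi(t)=(1+m^3t)^{-3}$, the two bounds on $h$ give
$$\int_0^\infty h_+\phi\le\min\Big(\frac{N-k}{m^3},1\Big)\le\frac D{m^3}. \tag{7}$$

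#### 1. Reduction to $k+1$ points

An *alternating system* consists of points $t_0<0<t_1<\dots<t_k$ and weights $w_j>0$ such that $(-1)^jh(t_j)>0$ and
$$\sum_j(-1)^jw_jq(t_j)=0\qquad(\deg q<k).$$
We write $\sum'$ for a sum over even $j\ge2$.

**Lemma 3.** *Let $F,G\ge0$ be locally bounded Borel functions. If $w_0F(t_0)\le\sum'w_jG(t_j)$ for every alternating system, then $\int_{-\infty}^0hF\le\int_0^\infty h_+G$.*

*Proof.* We use Richter's theorem [15]: the integrals of $k+1$ integrable real functions against a positive measure are reproduced by a positive measure with at most $k+1$ atoms in the same space.

Apply it to $|h|\,dt$ on $\{t\ne0:h(t)\ne0\}$. The functions are $t^j\operatorname{sgn}h(t)$ for $0\le j<k$, and
$$\Psi=F\,1_{\{t<0\}}-G\,1_{\{t>0,\ h(t)>0\}}.$$
If the conclusion fails, we obtain atoms $t_j$ with weights $w_j>0$ and $\sum w_j\Psi(t_j)>0$. The nonzero signed measure with masses $w_j\operatorname{sgn}h(t_j)$ annihilates all polynomials of degree less than $k$. It must therefore have exactly $k+1$ atoms, with alternating signs.

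Some $\Psi(t_j)$ is positive, so the first atom $t_0$ is negative and $h(t_0)>0$. Then $h(t_1)<0$, which forces $t_1>0$. We have found an alternating system that violates the hypothesis. $\square$

Fix an alternating system. For even $j$ with $2\le j<k$, the function $h$ drops by at least two on $(t_j,t_{j+1}]$. It can drop only at eigenvalues of $\rho$, so this interval contains at least two of them. Hence
$$\sum_{j\text{ even},\ 2\le j<k}t_j\le\tfrac12. \tag{8}$$
The set $Z=\{t_2,t_4,\dots\}$ has at most one further point, namely $t_k$. It therefore has at most $m$ points above $1/m$, and its remaining points have sum at most $\frac12+\frac1m$. Let $s$ be the polynomial (2) for this set.

Taking $q=tR^2$ and discarding the odd terms gives
$$w_0|t_0|R(t_0)^2\le{\sum}'w_jt_jR(t_j)^2\qquad(\deg R\le k/2-1). \tag{9}$$

#### 2. The Hilbert–Schmidt and trace norms

For $k\ge20$, take $m=\lfloor k/20\rfloor$ and $R=s$. By (2) and (9),
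$$w_0|t_0|\le m^{-3}{\sum}'w_j\phi(t_j).$$
Lemma 3 and (7) now give
$$\tfrac12\|A_-\|_2^2=\int_{-\infty}^0|t|\,h(t)\,dt\le\frac D{m^6}.$$
For $k<20$ we simply use $\|A_-\|_2^2\le p_2\le1$. Thus $\Delta_2\le C\sqrt D/k^3$ in all cases. The bound on $\Delta_1$ follows from $\|A_-\|_1\le\sqrt{N-k}\,\|A_-\|_2$.

#### 3. The least eigenvalue

Choose
$$m=\lceil\eta k\rceil,\quad n=\lfloor k/2\rfloor-1-9m,\quad \kappa=\tfrac12+\tfrac1m,\quad \tau=(1+\eta)\ln D,\quad \delta=\frac{\kappa\tau^2}{8n^3}.$$
Then $\tau^2/n\to0$ and $\delta=(\frac12+O(\eta)+o(1))\ln^2D/k^3$.

Let $\sigma$ have mass $w_j\max(t_j,\delta)s(t_j)^2$ at each $t_j\in Z$. Its support has sum at most $\kappa$, and
$$|\sigma|\le(\delta+m^{-3}){\sum}'w_j\phi(t_j).$$
Take $r$ from Lemma 2 and put $R=sr$ in (9). Since $\min(1,t/\delta)\max(t,\delta)=t$, for large $D$ we obtain
$$w_0|t_0|\,1_{\{t_0\le-\delta\}}\le3e^{-\tau}(\delta+m^{-3}){\sum}'w_j\phi(t_j).$$
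If $x_N<-\delta$, Lemma 3 and (7) yield
$$\tfrac12(x_N^2-\delta^2)\le\int_{-\infty}^{-\delta}|t|\,h(t)\,dt\le3D^{-\eta}(\delta+m^{-3})m^{-3}=o(\delta^2),$$
where we used $m^{-3}\le\eta^{-3}\delta$. So $|x_N|\le(1+o(1))\delta$, which is the upper bound in (4).

This also gives the first upper bound in (3) when $D$ exceeds an absolute constant. For bounded $D$, that bound follows from $\Delta_\infty\le\Delta_2$.

### C. Upper Bounds for the Hankel Test

Let $A$ satisfy (1), with $N\ge2k$. If $R(0)=1$ and $\deg R\le\ell$, then
$$\sum_ix_i\big(1-R(x_i)^2\big)\le1. \tag{10}$$
Take $R=\prod_{i\le j}(1-t/x_i)$, where $j\le\ell$ and $x_j>0$. Every term of (10) is then nonnegative, and the first $j$ terms equal $x_1,\dots,x_j$. Hence any $\ell$ or fewer positive eigenvalues have sum at most one.

For $9m\le\ell$ we may therefore form $s$ with $Z$ the positive spectrum of $A$. Putting $R=s$ in (10) and in (1) gives, respectively,
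$$\|A_-\|_2^2+\sum_{x_i>0}\frac{x_i^2}{1+m^3x_i}\le\frac1{m^3},\qquad m^3\|A_-\|_2^2\le\sum_{x_i>0}x_is(x_i)^2\le\frac N{m^3}.$$
Also $t^2\phi(t)\le m^{-6}$ for $t>0$, and $\min(N,m^3)\le2D$. Therefore
$$\|A_-\|_2^2\le\frac{2D}{m^6},\qquad\sum_{x_i>0}x_i^2\phi(x_i)\le\frac{2D}{m^6}. \tag{11}$$
Taking $m=\lfloor\ell/9\rfloor$ bounds $\Delta_2^H$. If $\ell<9$, we use instead $p_2^2\le p_3\le p_2^{3/2}$, which gives $p_2\le1$. The bound on $\Delta^H_1$ follows from $\|A_-\|_1\le\sqrt N\|A_-\|_2$.

For the least eigenvalue, choose
$$m=\lceil\eta k\rceil,\quad n=\ell-9m-1,\quad\kappa=1,\quad\tau=(1+\eta)\ln D,\quad\delta=\frac{\tau^2}{8n^3}.$$
Apply Lemma 2 to the measure with mass $x_i^2\max(x_i,\delta)s(x_i)^2$ at each positive $x_i$, and put $R=tsr$ in (1). If $x_N\le-\delta$, then (11) gives
$$\delta^3\le\sum_{x_i>0}x_i^3s(x_i)^2r(x_i)^2\le6D^{-\eta}(\delta+m^{-3})m^{-6}=o(\delta^3),$$
a contradiction for large $D$. Since $\delta=(1+O(\eta)+o(1))\ln^2D/k^3$, this proves the upper bound in (5). Bounded $D$ is again covered by $\Delta^H_\infty\le\Delta^H_2$.

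### D. Matrices Attaining the Bounds

Appending zero eigenvalues does not change the traces, so it suffices to construct matrices of size at most $N$.

#### 1. A Chebyshev pair

We begin with a standard device, used for the largest root in [16]. The polynomials $T_{k+1}\pm1$ each have $k+1$ real roots, counted with multiplicity. Their first $k$ power sums agree, and the first power sum is zero. One of them has the root $-1$. The roots of the other are at least $-\beta$, where $\beta=\cos\frac\pi{k+1}$.

Add $\beta$ to all the roots and divide by $(k+1)\beta$. This gives
$$\Delta_\alpha\ge\frac{1-\beta}{(k+1)\beta}\ge\frac{\pi^2}{2(k+1)^3}. \tag{12}$$
For $k=2$ the pair consists of a pure three-state density matrix and the matrix with the inverted coherence vector. Inequality (12) supplies the lower bound on $\Delta_\infty$ for bounded $D$, and all three lower bounds in (3) for $N-k<200$.

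#### 2. The general construction

Let $M\ge1$ and $1\le m\le k$ be integers, and set
$$W(t)=\big\lceil M(1+m^2t)^{-2}\big\rceil,\qquad\|q\|=\int_0^1W|q|,\qquad d=k+8m+2\le10k.$$
For $q=b\prod(t-z_j)$, define $q^*=|b|\prod(t+|z_j|)$. The coefficients of $q^*$ dominate those of $q$ in absolute value. The next lemma is proved in Appendix B. Jumps are counted with multiplicity equal to their size.

**Lemma 4.** *(a) If $\deg q\le k+1$ and $y>0$, then*
$$\int_0^yq^*\le M^{-1}e^{2d\sqrt y}\,\|q\|. \tag{13}$$
*(b) Let $h_0$ be a compactly supported step function with $|\int h_0q|\le\frac12\|q\|$ whenever $\deg q\le k+1$. Then there is an integer-valued step function $h_1$, supported in $[0,1]$, with the following properties.*

- *The sum $h_0+h_1$ satisfies (6).*
- *The function $h_1$ has at most $k+69Mk/m$ upward jumps.*
- *The positions of its downward jumps have sum $\Theta$, where $0<\Theta\le k/2+4+72Mk/m^3$.*
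- *The distinct points at which its jump is odd have sum at most $1+M/m^2$.*

We use integer-valued functions $h_0$ whose only downward jump is at zero. Let $X$ list the upward jumps of $h_0$ and $h_1$, and let $Y$ list their downward jumps. The two lists have equal length, and by (6) their first $k$ power sums agree. The list $Y$ is nonnegative and has sum $\Theta$. Thus, if the length is at most $N$, then $X/\Theta$ padded with zeros is the spectrum of a matrix in $\mathcal B_k$.

*The constant in (4).* Take
$$m=\lceil\eta k\rceil,\quad M=\lfloor\eta^4D/72\rfloor,\quad a=\frac{\ln^2(M/4)}{4d^2},\quad h_0=2\cdot1_{[-a,0)}.$$
For large $D$, the hypothesis of (b) follows from (13) with $y=a$. The length of $X$ is at most $k+71M/\eta\le N$, and $\Theta\le(\frac12+\eta)k+4$. Hence
$$\Delta_\infty\ge\frac a\Theta\ge\Big(\frac12-O(\eta)-o(1)\Big)\frac{\ln^2D}{k^3}.$$

*The constant in (5).* In the same example, halve every multiplicity in $X$ and round up, obtaining a list $X'$. It still contains $-a$. Let $E$ be the set of points of odd multiplicity in $X$. Then $E\subset[0,1]$, and for $1\le j\le k$,
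$$\sum_{x\in X'}x^j=\frac12\sum_{y\in Y}y^j+\frac12\sum_{z\in E}z^j.$$
So $X'$ satisfies (1). Its sum is positive and at most $\frac12(\Theta+1+M/m^2)=(\frac14+O(\eta)+o(1))k$. Normalizing gives the lower bound in (5).

*The other two norms.* For $N-k\ge200$, take $m=k$ and
$$M=\Big\lceil\frac D{200}\Big\rceil,\quad\mu=\Big\lfloor\frac{N-k}8\Big\rfloor,\quad a=\frac{e^{-15}}{k^2}\sqrt{\frac M\mu},\quad h_0=\mu\big(1_{[-a,0)}-1_{[0,a)}\big).$$
Put $y=k^{-2}$. Since $\mu\ge M$, we have $a\le y$. For $0\le t\le y$,
$$|q(-t)-q(t)|\le\frac{2t}y\,q^*(y),\qquad y\,q^*(y)\le\int_0^{2y}q^*\le\frac{e^{29}}M\|q\|.$$
It follows that $|\int h_0q|\le e^{29}\mu a^2k^4\|q\|/M\le\frac12\|q\|$, so (b) applies.

The length of $X$ is at most $2\mu+k+69M\le N$, and $\Theta\le Ck$. The eigenvalue $-a/\Theta$ has multiplicity $\mu$. Therefore
$$\Delta_2\ge\frac{\sqrt\mu\,a}\Theta\ge\frac{c\sqrt D}{k^3},\qquad\Delta_1\ge\frac{\mu a}\Theta\ge\frac{c\sqrt{D(N-k)}}{k^3}.$$
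Since $\Delta_\alpha\le\Delta_\alpha^H$, this completes the proofs of both theorems. $\square$

## IV. Examples

In this section we first compare the theorems with the truncated list $S_2,\dots,S_k\ge0$. We then show that the bounds remain sharp for partial transposes of states.

### A. Locating the Boundary of the State Space

The vector $\vec n/(1+\epsilon)$ represents a state exactly when $A+(\epsilon/N)\mathbb 1\ge0$. The smallest dilation of the state space that contains $\mathcal B_k$ therefore has factor $1+N\Delta_\infty$.

Fix $\epsilon>0$ and let $N\to\infty$. By (4) and monotonicity in $k$, the least order that locates the boundary within a factor $1+\epsilon$ is
$$k=(1+o(1))\Big(\frac{N\ln^2N}{2\epsilon}\Big)^{1/3}. \tag{14}$$
The Hankel test needs $2^{1/3}$ times this order.

For comparison, consider the spectrum $(-\delta,b,\dots,b)$ from [4], with
$$\delta=\frac{N-k}{N(k-1)},\qquad b=\frac k{N(k-1)}.$$
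Here $S_j=\binom{N-1}{j-1}b^{j-1}\big[b(N-j)/j-\delta\big]$, which is nonnegative for all $j\le k$. The required dilation factor is $(N-1)/(k-1)$. The truncated list thus needs $k\ge1+(N-1)/(1+\epsilon)$ to reach the same accuracy.

### B. Bipartite Entanglement

Let $\varrho$ be a state on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, where $d_A,d_B\ge2$ and $N=d_Ad_B$. Its negativity is $\|(\varrho^\Gamma)_-\|_1$, where $\Gamma$ denotes partial transposition.

**Corollary.** *Consider the states $\varrho$ whose moments $\operatorname{Tr}(\varrho^\Gamma)^j$, $j\le k$, agree with those of a separable state. The largest $\|(\varrho^\Gamma)_-\|_\infty$ among them is $(\frac12+o(1))\ln^2D/k^3$ as $D\to\infty$. For $20k\le N\le k^3$, their largest negativity is $\asymp N/k^3$.*

*Proof.* The partial transpose of a separable state is a density matrix, so the upper bounds follow from Theorem 1.

For the lower bounds, start from a smaller matrix $A\in\mathcal B_k$ and a matching $\rho$. For each negative eigenvalue $-\delta_i$ of $A$, append three copies of $\delta_i$ to both spectra. Then divide both by $1+3\operatorname{Tr}A_-$. The moments still agree.

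The product basis contains $\lfloor d_A/2\rfloor\lfloor d_B/2\rfloor\ge N/9$ disjoint two-qubit blocks. On such a block, $2\delta_i$ times a Bell projector has a partial transpose with spectrum $(\delta_i,\delta_i,\delta_i,-\delta_i)$. Use one block for each negative eigenvalue, and place the other eigenvalues of $A$ on unused product basis vectors. After normalization this realizes the first spectrum as that of $\varrho^\Gamma$ for a state $\varrho$. The second is realized by a diagonal, hence separable, state.

For the first claim, use the example proving (4), in dimension $N-6$. It has two negative eigenvalues, and $\operatorname{Tr}A_-\to0$. For the second, use a maximizer for $\Delta_1(k,\lfloor N/9\rfloor)$, which has $\operatorname{Tr}A_-\asymp N/k^3\le1$. $\square$

Consequently, for fixed small $\epsilon$ and large $N$, detecting every state of negativity greater than $\epsilon$ from its first $k$ partial-transpose moments requires $k\asymp(N/\epsilon)^{1/3}$. By Theorem 2, the Hankel inequalities achieve this order.

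## V. Conclusion

Deciding positivity exactly requires the Casimir invariants of all degrees, as (12) shows. Deciding it approximately requires far fewer. We have determined the error of the best test of order $k$ in three norms and in every dimension, together with its leading constant in the operator norm. The Hankel inequalities have the optimal order for $N\ge2k$. The remaining factor of two enters through (8), which uses the integer multiplicities of the eigenvalues of a state.

These results concern exact moments, and the sampling cost of estimating them is a separate question. It also remains open whether an efficiently checkable family of inequalities attains the constant $\frac12$.

## Appendix A: Polynomial Estimates

### 1. Proof of Lemma 1

Define a polynomial $f$ of degree $2m$ by
$$f(\sin^2\theta)=\frac{\sin(4m+1)\theta}{(4m+1)\sin\theta}.$$
Then $f(t)=\prod_{j=1}^{2m}(1-t/z_j)$ with $z_j=\sin^2\frac{j\pi}{4m+1}$, and $4/(4m+1)^2\le z_1\le m^{-2}$.

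On $[0,z_1]$ we have $f^2\le1-t/z_1$. On $[z_1,1]$ we have $f^2\le1/((4m+1)^2t)\le z_1/(4t)$. In both cases
$$f^2\le(1+t/z_1)^{-1}\le(1+m^2t)^{-1}.$$
Also $f(-t)\ge1+t/z_1\ge1+m^2t$ for $t\ge0$. Take $g=f^4$. $\square$

### 2. Proof of Lemma 2

If the support has at most $n$ points $z$, take $r=\prod_z(z-t)/(z+\delta)$. Otherwise normalize so that $|\sigma|=1$. Let $\tilde\sigma$ be the symmetric measure on the real line whose image under $t=u^2$ is $\sigma$. Its orthonormal polynomials $\pi_0=1,\dots,\pi_{2n+1}$ have alternating parity and satisfy
$$u\pi_j=b_{j+1}\pi_{j+1}+b_j\pi_{j-1}\quad(0\le j\le2n),\qquad b_0=0,\quad b_j>0\ \ (j\ge1).$$
It follows that
$$\sum_{j=1}^{2n+1}b_j^2=\sum_{i=0}^n\int u^2\pi_{2i}^2\,d\tilde\sigma\le\kappa. \tag{A1}$$
Indeed, the middle expression is the trace of multiplication by $t$, compressed to an $(n+1)$-dimensional subspace of $L^2(\sigma)$. By Ky Fan's principle it is at most the sum of the $n+1$ largest support points.

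Set $v_j(y)=\mathrm i^{-j}\pi_j(\mathrm iy)$. Then $b_{j+1}v_{j+1}=yv_j+b_jv_{j-1}$, so $v_j$ has nonnegative coefficients and the parity of $j$. From now on, $v_j$ without an argument means $v_j(\sqrt\delta)$. Put
$$K_j=v_0^2+\dots+v_j^2,\qquad\gamma_j=\ln(K_j/K_{j-1}),\qquad\Lambda=\sum_{j=1}^{2n+1}\gamma_j=\ln K_{2n+1}.$$
By induction, $b_{j+1}v_jv_{j+1}=\sqrt\delta\,K_j$. Hence, for $1\le j\le2n$,
$$b_{j+1}^2=\frac\delta{(1-e^{-\gamma_j})(e^{\gamma_{j+1}}-1)}\ge\frac{\delta\,e^{-\gamma_{j+1}}}{\gamma_j\gamma_{j+1}}.$$
Multiply these $2n$ inequalities, and apply the arithmetic–geometric mean inequality to the $b_{j+1}^2$, the $\gamma_j$ and the $\gamma_{j+1}$. With (A1) this gives
$$\frac\kappa{2n}\ge\delta\,e^{-\Lambda/(2n)}\Big(\frac{2n}\Lambda\Big)^2,$$
that is, $\Lambda\ge\tau e^{-\Lambda/(4n)}$. Whether or not $\Lambda\le\tau$, we conclude that $\Lambda\ge\tau-\tau^2/(4n)$.

One parity class $J$ of the indices $0,\dots,2n+1$ satisfies $K:=\sum_{j\in J}v_j^2\ge e^\Lambda/2$. Define
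$$P(u)=K^{-1}\sum_{j\in J}(-1)^{\lfloor j/2\rfloor}v_j\,\pi_j(u),\qquad\text{so that}\quad\int P^2\,d\tilde\sigma=K^{-1}\le2e^{-\Lambda}.$$
Write $P(u)=r(u^2)$ in the even case and $P(u)=u\,r(u^2)/\sqrt\delta$ in the odd case. In both cases $\deg r\le n$ and $P^2\ge\min(1,u^2/\delta)\,r(u^2)^2$, which gives the integral bound.

Finally, $r(-y^2)$ equals $K^{-1}\sum_Jv_jv_j(y)$ in the even case, and $\sqrt\delta/y$ times this expression in the odd case. Either is a polynomial in $y$ with nonnegative coefficients that equals one at $y=\sqrt\delta$. So $r\ge1$ on $(-\infty,-\delta]$. $\square$

## Appendix B: Spectra with Matching Traces

Here we prove Lemma 4. We use two classical facts [17].

- **Chebyshev's inequality.** If $\deg Q\le d$ and $y>0$, then $|Q(-y)|\le T_d(1+2y)\max_{[0,1]}|Q|$, and $T_d(1+2y)\le e^{2d\sqrt y}$.
- **The Korkin–Zolotarev theorem.** Among monic polynomials of degree $k$, the norm of $L^1[0,1]$ is minimized by the rescaled Chebyshev polynomial $U$ of the second kind. Its zeros have sum $k/2$.

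The use of an $L^1$ minimizer to produce a sign pattern comes from the theory of the Markov moment problem [18].

### 1. The Growth Estimate

Let $Q(t)=\int_0^tq^*(-u)g(u)\,du$, with $g$ from Lemma 1. Its degree is at most $d$. For $u\in[0,1]$ we have $|q^*(-u)|\le|q(u)|$ and $Mg(u)\le W(u)$, so $|Q|\le\|q\|/M$ on $[0,1]$. Since $g\ge1$ on the negative axis, $|Q(-y)|\ge\int_0^yq^*$. Chebyshev's inequality now gives (13).

### 2. The Step Function

Let $\omega$ minimize $\|\omega\|+\int h_0\omega$ among monic polynomials of degree $k$. A minimizer exists because this functional is continuous and at least $\frac12\|\omega\|$. Put $h_1=W\operatorname{sgn}\omega$ on $[0,1]$ and $h_1=0$ elsewhere, and write $L(q)=\int(h_0+h_1)q$.

As $\omega\ne0$ almost everywhere, we may differentiate the functional at its minimum. This gives $L(q)=0$ for $\deg q<k$, which is (6).

Suppose that $\omega$ had fewer than $k$ sign changes in $(0,1)$. A nonzero $q$ of degree less than $k$ would then share its signs there, and $L(q)\ge\frac12\|q\|>0$, a contradiction. So $\omega$ has $k$ simple zeros $0<\xi_1<\dots<\xi_k<1$.

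### 3. Zeros Near the Origin

Take $q=\omega/(t-\xi_1)$. Then
$$0=L(q)\ge\tfrac12\|q\|-2\int_0^{\xi_1}W|q|.$$
Since $W\le M$ and $|q|$ decreases on $[0,\xi_1]$, we get $\|q\|\le4M\xi_1q^*(0)$.

Let $\nu(y)=\#\{j:\xi_j\le y\}$. For $y\ge\xi_1$, inequality (13) gives
$$2^{\nu(y)-1}\le\frac{q^*(y)}{q^*(0)}\le\frac1{y\,q^*(0)}\int_0^{2y}q^*\le4e^{2d\sqrt{2y}}.$$
Thus $\nu(y)\le3+41k\sqrt y$ for all $y>0$, and
$$\sum_j\frac1{1+m^2\xi_j}=\int_0^\infty\frac{m^2\nu(y)}{(1+m^2y)^2}\,dy\le3+\frac{41\pi k}{2m}\le\frac{68k}m. \tag{B1}$$

### 4. The Sum of the Zeros

Put $B=1+M/m^2$. Since $1\le W\le1+M(1+m^2t)^{-2}$, we have $tW\le B$ on $[0,1]$ and $\int_0^1W\le B$.

The polynomial $t(U-\omega)$ has degree at most $k$, and its coefficient of $t^k$ is $\sum\xi_j-k/2$. Hence
$$\Big(\sum_j\xi_j-\frac k2\Big)L(\omega)=L(tU)-L(t\omega).$$
Here $L(t\omega)\ge\frac12\|t\omega\|\ge0$ and $L(\omega)\ge\frac12\|\omega\|$. Moreover,
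$$L(tU)\le\tfrac32\|tU\|\le\tfrac32B\int_0^1|U|\le\tfrac32B\int_0^1|\omega|\le3B\,L(\omega).$$
So $\sum\xi_j\le k/2+3B$. Together with (B1), this gives
$$\sum_jW(\xi_j)\le k+\frac{68Mk}m,\qquad\sum_j\xi_jW(\xi_j)\le\frac k2+3B+\frac{68Mk}{m^3}. \tag{B2}$$

### 5. Counting the Jumps

The jump sizes of $h_1$ are made up of three contributions:

- $M$ at the origin;
- $2W(\xi_j)$ at each zero $\xi_j$;
- the decrements of $W$, including the final drop to zero at $t=1$.

The decrements have total size $M$, and their positions, counted with multiplicity, have sum $\int_0^1W\le B$.

Upward and downward jumps are equally numerous. By (B2), the number of each is $M+\sum W(\xi_j)\le k+69Mk/m$.

The positions of all jumps have sum at most $2\sum\xi_jW(\xi_j)+B$. The sum for the downward jumps minus that for the upward jumps equals $\int h_1\le B$. Therefore
$$\Theta\le\sum_j\xi_jW(\xi_j)+B\le\frac k2+4+\frac{72Mk}{m^3}.$$
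Since $k\ge2$, at least one $\xi_j$ is a downward jump, so $\Theta>0$.

Finally, an odd jump can occur only at the origin or at a decrement of $W$. These points have sum at most $B$. $\square$

## References

[1] M. S. Byrd and N. Khaneja, Phys. Rev. A **68**, 062322 (2003).

[2] G. Kimura, Phys. Lett. A **314**, 339 (2003).

[3] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[4] G. Blekherman, S. S. Dey, K. Shu and S. Sun, *Hyperbolic relaxation of k-locally positive semidefinite matrices*, arXiv:2012.04031.

[5] A. Elben *et al.*, Phys. Rev. Lett. **125**, 200501 (2020).

[6] A. Neven *et al.*, *Symmetry-resolved entanglement detection using partial transpose moments*, arXiv:2103.07443.

[7] X.-D. Yu, S. Imai and O. Gühne, *Optimal entanglement certification from moments of the partial transpose*, arXiv:2103.06897.

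[8] D. Miller and J. Eisert, *Detecting entanglement from few partial transpose moments and their decay via weight enumerators*, arXiv:2604.12576.

[9] C. Lancien and K. McShane, *Moment-based PPT criteria for random bipartite states*, arXiv:2607.11369.

[10] S. Chakrabarty and A. S. Majumdar, *Many-body entanglement quantification in arbitrary states through a few partial-transpose moments*, arXiv:2610.36156.

[11] G. Homa, R. Balka, J. Z. Bernád, M. Károly and A. Csordás, J. Phys. A **56**, 145203 (2023); R. Balka, G. Homa and A. Csordás, arXiv:2407.04478.

[12] G. De las Cuevas, T. Fritz and T. Netzer, *Optimal bounds on the positivity of a matrix from a few moments*, arXiv:1808.09462.

[13] D. Needell, W. Swartworth and D. P. Woodruff, *Testing positive semidefiniteness using linear measurements*, arXiv:2204.03782.

[14] B. Mallick, A. Gulati and I. Nechita, *Optimal entanglement criteria from trace invariants*, arXiv:2609.29471.

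[15] K. Schmüdgen, *The Moment Problem* (Springer, 2017), Theorem 1.24.

[16] N. Anari, S. Oveis Gharan, A. Saberi and N. Srivastava, *Approximating the largest root and applications to interlacing families*, arXiv:1704.03892.

[17] R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993).

[18] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).
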